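\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title[Abelian Groups with AP-Destroying Permutations]{A Classification of the Abelian Groups with Permutations which Destroy Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hegarty asked which abelian groups have a permutation that destroys all three-term arithmetic progressions, and he settled the question for infinite groups. Sawhney and Stoner settled it for finite cyclic groups and for groups of odd order, leaving open the remaining groups of even order. We complete the classification: a finite abelian group $G$ has such a permutation if and only if its $2$-torsion subgroup has at most $\sqrt{|G|}$ elements and $G$ is not cyclic of order $3$, $5$ or $7$.
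\end{abstract}

\maketitle

\section{Background}
The following notion was introduced by Hegarty \cite{Heg} in 2004.
\begin{defn}
An \textit{AP} in an abelian group $G$ is a triple $(a,b,c)$ of elements, not all equal, with $a+c=2b$. A permutation $\pi$ of $G$ \textit{preserves} this AP if $\pi(a)+\pi(c)=2\pi(b)$, and $\pi$ is \textit{AP-destroying} if it preserves no AP. We call $G$ \textit{good} if it has an AP-destroying permutation.
\end{defn}
The basic problem of \cite{Heg} is to determine the good groups. Write $G[2]=\{g\in G: 2g=0\}$ and $2G=\{2g:g\in G\}$, so that $G/G[2]\cong 2G$. For infinite groups Hegarty found the answer (see also the account in \cite[Section 1]{ES}).
\begin{thm}[Hegarty]\label{infinite}
An infinite abelian group $G$ is good if and only if $G/G[2]$ has the same cardinality as $G$.
\end{thm}
Finite groups have proved harder. Hegarty conjectured that $\Z/n\Z$ is good unless $n\in\{2,3,5,7\}$, and Hegarty and Martinsson \cite{HM} confirmed this for all $n$ beyond a threshold of about $1.4\times 10^{14}$. Elkies and Swaminathan \cite{ES} then showed that $(\Z/p\Z)^k$ is good whenever $p$ is an odd prime and $p^k>7$. Building on their construction, Sawhney and Stoner \cite{SS} proved the conjecture and also handled all groups of odd order.
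\begin{thm}[Sawhney--Stoner]\label{known}
The group $\Z/n\Z$ is good if and only if $n\notin\{2,3,5,7\}$. Moreover, every finite abelian group of odd order greater than $7$ is good.
\end{thm}
In even order there are infinitely many further exceptions: $(\Z/2\Z)^k\times H$ is never good when $|H|<2^k$ (see \cite[Remark 4.2]{Heg} and \cite[Section 8]{SS}). Sawhney and Stoner accordingly closed their paper by asking which finite abelian groups of even order are good. We answer this question in full.
\begin{thm}\label{main}
A finite abelian group $G$ is good if and only if $|G[2]|^2\le |G|$ and $G$ is not cyclic of order $3$, $5$ or $7$.
\end{thm}
For example, if $k\ge 1$ and $H$ has odd order, then $(\Z/2\Z)^k\times H$ is good exactly when $|H|>2^k$. An abelian group of order $2^m$ and rank $r$ is good exactly when $m\ge 2r$.

Our proof takes Theorem \ref{known} as an input, and the published proof of that theorem includes computer calculations. The arguments added here need no computer. Their only numerical ingredient is a table of six permutations, each on at most eleven points.

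\section{Preliminary Reductions}
We begin with necessity, which follows from the same pigeonhole argument as the examples just mentioned.
\begin{lemma}\label{necessary}
If an abelian group $G$ is good, then $|G[2]|\le |2G|$. For finite $G$ this inequality is equivalent to $|G[2]|^2\le |G|$.
\end{lemma}
\begin{proof}
Let $\pi$ be AP-destroying. For distinct $a,b\in G[2]$ the triple $(a,b,a)$ is an AP, so $2\pi(a)\neq 2\pi(b)$. Hence $a\mapsto 2\pi(a)$ embeds $G[2]$ in $2G$. The last statement holds because $|G|=|G[2]|\,|2G|$.
\end{proof}
For sufficiency we use Hegarty's extension lemma \cite[Lemma 3.5]{Heg}, whose short proof we recall.
\begin{lemma}[Hegarty]\label{extension}
If a subgroup $C$ of $G$ and the quotient $G/C$ are both good, then $G$ is good.
\end{lemma}
\begin{proof}
Take AP-destroying permutations $\pi_1$ of $G/C$ and $\pi_2$ of $C$, and choose a representative $s(z)\in G$ of each coset $z$. Put $\pi(s(z)+c)=s(\pi_1(z))+\pi_2(c)$ for $c\in C$. By the choice of $\pi_1$, an AP preserved by $\pi$ lies in a single coset. It then gives an AP preserved by $\pi_2$, which is impossible.
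\end{proof}
This lemma says nothing about $(\Z/2\Z)^k\times\Z/p\Z$ with $p$ an odd prime, since for every proper nontrivial subgroup either the subgroup or the quotient is an elementary $2$-group. New constructions are therefore needed. We show that three families are enough.
\begin{thm}\label{reduction}
Theorem \ref{main} follows if all groups in the following families are good:
\begin{enumerate}[\rm(I)]
\item $\Z/2\Z\times(\Z/p\Z)^2$, where $p$ is an odd prime;
\item $(\Z/2\Z)^k\times H$, where $k\ge 1$, $|H|$ is odd and $2^k<|H|<2^{k+1}$;
\item $(\Z/2\Z)^k\times \Z/n\Z$, where $k\ge 2$, $n$ is odd and $n>2^{k+1}$.
\end{enumerate}
\end{thm}
\begin{proof}
Call $G$ \textit{admissible} if $|G[2]|^2\le |G|$ and $|G|\notin\{3,5,7\}$. Good groups are admissible by Lemma \ref{necessary} and Theorem \ref{known}. We prove the converse by induction on $|G|$.

Write $G=P\times H$, where $H$ has odd order $n$ and $P$ is a product of $k$ nontrivial cyclic $2$-groups. Thus $|G[2]|=|G/2G|=2^k$. By Theorem \ref{known} we may assume that $k\ge 1$.
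\begin{enumerate}[\text{Case }1.]
\item $P$ has a factor of order $4$, or it has both a factor of order $2$ and a factor of order at least $8$. Then $P$ contains an element $c\notin 2G$ of order $4$. In the first situation we take a generator of the factor. In the second we add a generator of the small factor to an element of order $4$ in the large one. The group $C=\langle c\rangle$ is good by Theorem \ref{known}. Also
\[|(G/C)[2]|=|G/(2G+C)|=2^{k-1}\qquad\text{and}\qquad |G/C|=|G|/4\ge 4^{k-1}.\]
If $|G/C|\in\{3,5,7\}$, then $G$ is cyclic of order $12$, $20$ or $28$, and is good. Otherwise $G/C$ is admissible, and we finish by induction and Lemma \ref{extension}.

\item Every factor of $P$ has order at least $8$. Each factor is then good, and so is $H$ unless $n\in\{3,5,7\}$. In that event the product of $H$ with one factor of $P$ is a good cyclic group. Either way $G$ is a product of good groups, and Lemma \ref{extension} applies.

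\item $P=(\Z/2\Z)^k$. Admissibility gives $n>2^k$. In view of (II) we may assume that $n>2^{k+1}$.
\begin{enumerate}[\text{Case 3.}a.]
\item $H$ is cyclic. If $k=1$, then $G$ is cyclic of order at least $10$, and is good. If $k\ge 2$, then $G$ belongs to (III).
\item $H$ is not cyclic and $k=1$. Either $G$ belongs to (I), or $n$ has at least three prime factors counted with multiplicity. In the latter case take $H_1\le H$ of prime order. The cyclic group $P\times H_1$ has order at least $6$, and the quotient $H/H_1$ has odd order at least $9$. Both are good, and hence so is $G$.
\item $H$ is not cyclic and $k\ge 2$. Take a proper nontrivial subgroup $H_1$ of $H$, let $H_2=H/H_1$, and put $l_i=\lfloor\log_2|H_i|\rfloor\ge 1$. From $2^{k+1}<n<2^{l_1+l_2+2}$ we get $k\le l_1+l_2$. So we can write $k=k_1+k_2$ with $1\le k_i\le l_i$. The two groups $(\Z/2\Z)^{k_i}\times H_i$ are admissible and smaller than $G$, and $G$ is an extension of one by the other. We again finish by induction and Lemma \ref{extension}.\qedhere
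\end{enumerate}
\end{enumerate}
\end{proof}

Every group in these families has the form $(\Z/2\Z)^k\times H$ with $|H|$ odd. For such groups we turn the problem into one about coloring points of $H\times H$. We call $\{x\}\times H$ a \textit{row} and $H\times\{y\}$ a \textit{column}. Since $|H|$ is odd, any two points $X,Y\in H\times H$ have a unique midpoint $(X+Y)/2$.
\begin{defn}
A \textit{$K$-scheme} on $H$ is a set $T\subseteq H\times H$ with two maps $u,v$ from $T$ to a set $L$ of $K$ labels, satisfying the conditions below. The pair $(u(X),v(X))$ is called the \textit{color} of $X$.
\begin{enumerate}[(S1)]
\item In each row, $u$ takes every value in $L$ exactly once.
\item In each column, $v$ takes every value in $L$ exactly once.
\item The midpoint of two distinct points of $T$ of the same color is not in $T$.
\end{enumerate}
\end{defn}
\begin{lemma}\label{scheme}
If a group $H$ of odd order has a $2^k$-scheme, then $G=(\Z/2\Z)^k\times H$ is good.
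\end{lemma}
\begin{proof}
Identify $L$ with $(\Z/2\Z)^k$. By (S1) and (S2), the maps sending $X=(x,y)$ to $(u(X),x)$ and to $(v(X),y)$ are bijections from $T$ to $G$. We can therefore define a permutation of $G$ by
\[\pi(u(X),x)=(v(X),y).\]
Suppose that $X_1,X_2,X_3\in T$ correspond to the terms of a preserved AP. The $(\Z/2\Z)^k$ components of the AP and its image show that $X_1$ and $X_3$ have the same color. The $H$ components show that $X_2$ is their midpoint. Now (S3) forces $X_1=X_3$, so all three points coincide, a contradiction.
\end{proof}
The next three sections construct schemes for (I), (II) and (III) in turn. For (II) we need a theorem of M.~Hall \cite{Hall}.
\begin{thm}[Hall]\label{hall}
Let $A$ be a finite abelian group, and let $b:A\to A$ satisfy $\sum_{s\in A}b(s)=0$. Then there are permutations $\alpha,\beta$ of $A$ with $b(s)=\beta(s)-\alpha(s)$ for all $s\in A$.
\end{thm}

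\section{AP-Destroying Permutations for $\Z/2\Z\times\F_q$}
Let $q$ be a power of an odd prime $p$. We follow the construction for $\Z/2p\Z$ in \cite[Section 3]{SS}, which joins two copies of the inversion map used in \cite{ES}. The difference is that we cut the two hyperbolas in different rows, and this removes the need for a later correction.

For parameters $t,\lambda\in\F_q^*$, let $T$ consist of the following points.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c}
\text{points}&\text{color}\\ \hline
(x,1/x),\ x\notin\{0,\lambda\}&(0,0)\\
(x,t/x),\ x\notin\{0,1\}&(1,1)\\
(\lambda,0),\ (0,t)&(0,1)\\
(1,0),\ (0,1/\lambda)&(1,0)
\end{array}\]
\begin{lemma}\label{hyperbola}
Suppose that $1-t$ and $1-\frac1t$ are not squares in $\F_q$, and that
\[\lambda\notin\Bigl\{1,\frac1t,4,\frac4t,\frac14,\frac1{4t}\Bigr\}.\]
Then $T$ is a $2$-scheme on $\F_q$.
\end{lemma}
\begin{proof}
The listed points are distinct because $t\neq 1$ and $\lambda\notin\{1,1/t\}$. Conditions (S1) and (S2) can be read from the table. For (S3), observe that $(0,0)\notin T$, and that the product of the coordinates of any point of $T$ is $0$, $1$ or $t$.
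\begin{enumerate}[\text{Case }1.]
\item The color is $(0,0)$ or $(1,1)$. The two points are $(x\pm r,s/(x\pm r))$ with $r\neq 0$ and $s\in\{1,t\}$, and their midpoint is $(x,sx/(x^2-r^2))$. If $x=0$, this is the origin. Otherwise the product of its coordinates is $s/(1-(r/x)^2)$, which is neither $0$ nor $s$. If it were the other element $s'$ of $\{1,t\}$, then $1-s/s'=(r/x)^2$ would be a square, contrary to hypothesis.
\item The color is $(0,1)$ or $(1,0)$. The coordinates of the midpoint have product $\lambda t/4$ or $1/(4\lambda)$. Neither lies in $\{0,1,t\}$, by the choice of $\lambda$.\qedhere
\end{enumerate}
\end{proof}
\begin{lemma}\label{parameters}
For $q\ge 9$ there are $t$ and $\lambda$ satisfying the hypotheses of Lemma \ref{hyperbola}.
\end{lemma}
\begin{proof}
The squares in $\F_q$, including $0$, number $(q+1)/2$. This is not divisible by $p$, so the set of squares is not closed under adding $1$. Hence $1+w^2$ is a nonsquare for some $w$, and necessarily $w\neq0$. For $t=-w^2$, both $1-t=1+w^2$ and $1-1/t=(1+w^2)/w^2$ are nonsquares. Finally, at most six of the $q-1\ge 8$ values of $\lambda$ are excluded.
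\end{proof}
Taking $q=p^2$ and applying Lemma \ref{scheme}, we find that the groups in (I) are good.

\section{AP-Destroying Permutations for $(\Z/2\Z)^k\times H$ with $|H|<2^{k+1}$}
Let $K$ be even, and let $H$ have odd order with $K<|H|<2K$. The midpoint of $(x,y)$ and $(y,x)$ always lies on the diagonal. Thus (S3) holds if $T$ avoids the diagonal and each color is used either on one point or on a pair of this form. This requirement does not involve the group structure of $H$. It resembles the definition of a Howell design, and we meet it by a variant of the starter--adder method used for those designs (see, for example, \cite{AG}).

Put $d=|H|-K$, which is odd and less than $K$. Let $A=\Z/K\Z$, fix a set $S\subset A$ of size $d$, and label the elements of $H$ arbitrarily by
\[A\sqcup\{\infty_s:s\in S\}.\]
In the construction below, sums of labels are taken in $A$. Given functions $e,\alpha:A\to A$, we place in $T$, for each $(s,g)\in A\times A$,
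\[\begin{cases}
\text{the point }(g+s,\ g+s+e(s))&\text{if }s\notin S,\\
\text{the points }(g+s,\ \infty_s)\text{ and }(\infty_s,\ g+s)&\text{if }s\in S,
\end{cases}\]
and we give these points the color $(g,g-\alpha(s))$.
\begin{lemma}\label{starter}
Suppose that $e$ vanishes on $S$ and takes distinct nonzero values on $A\setminus S$. Suppose also that $\alpha$ and $\beta(s):=\alpha(s)+s+e(s)$ are permutations of $A$. Then $T$ is a $K$-scheme on $H$.
\end{lemma}
\begin{proof}
Each listed point determines $s$, through the difference of its coordinates or through the label $\infty_s$, and it then determines $g$. So the listed points are distinct. None lies on the diagonal. Since $\alpha$ is injective, different pairs $(s,g)$ receive different colors, and (S3) follows.

The points with $u=g$ have first coordinates $g+s$ for $s\in A$ and $\infty_s$ for $s\in S$. This gives (S1). The points with $v=h$ come from the pairs $(s,h+\alpha(s))$. As $e$ vanishes on $S$, their second coordinates are $h+\beta(s)$ for $s\in A$ and $\infty_s$ for $s\in S$. This gives (S2).
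\end{proof}
\begin{lemma}\label{adder}
There are functions $e$ and $\alpha$ satisfying the hypotheses of Lemma \ref{starter}.
\end{lemma}
\begin{proof}
Let $e$ be zero on $S$, and let it map $A\setminus S$ bijectively onto
\[\Bigl\{\frac K2\Bigr\}\cup\Bigl\{\pm j:1\le j\le\frac{K-d-1}{2}\Bigr\},\]
which is a set of $K-d$ nonzero elements of $A$. Then $\sum_{s\in A}(s+e(s))=K/2+K/2=0$ in $A$. Now apply Theorem \ref{hall} with $b(s)=s+e(s)$.
\end{proof}
Taking $K=2^k$ and applying Lemma \ref{scheme}, we find that the groups in (II) are good.

\section{AP-Destroying Permutations for $(\Z/2\Z)^k\times\Z/n\Z$}
Write $[N]=\{0,1,\dots,N-1\}$. Two points of $[n]^2$ that are congruent modulo $2$ have the same midpoint in $(\Z/n\Z)^2$ as in the real plane. We will arrange for points of the same color to be congruent modulo $2$, so that we can work in the plane. Until the last step of this section, all midpoints are taken in the plane.

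The scheme will be assembled from square blocks of the following kind.
\begin{defn}
A \textit{frame} of size $N$ consists of the graphs $\Gamma_0,\Gamma_1,\Gamma_2,\Gamma_3\subset[N]^2$ of four permutations of $[N]$, with union $\Gamma$, such that:
\begin{enumerate}[(F1)]
\item the $\Gamma_i$ are pairwise disjoint, and $\Gamma$ contains no corner of the square $[N]^2$;
\item the midpoint of two distinct points of the same $\Gamma_i$ is never in $\Gamma$.
\end{enumerate}
Let $r_i(y)$ be the unique $x$ with $(x,y)\in\Gamma_i$. The frame is \textit{balanced} if the parities of $r_0(y)-r_1(y)$ and of $r_2(y)-r_3(y)$ do not depend on $y$.
\end{defn}

\begin{lemma}\label{small}
There is a frame of each size $6\le N\le 11$, and it can be taken to be balanced if $N\neq 7$.
\end{lemma}
\begin{proof}
Write $\bar x=N-1-x$, and let $R(x,y)=(\bar y,x)$ be a quarter turn of the square. We take $\Gamma_0$ to be the graph of the permutation $\sigma$ given in cycle notation below, and we put $\Gamma_i=R^i\Gamma_0$. Each $\Gamma_i$ is the graph of a permutation.

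Define the \textit{type} of $(x,y)$ to be the unordered pair formed by $\min(x,\bar x)$ and $\min(y,\bar y)$. We write a type as two digits. Types are unchanged by $R$, so the same types occur in $\Gamma$ as in $\Gamma_0$. The first table lists them.
\[\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|l}
N&\sigma&\text{types in }\Gamma_0\\ \hline
6&(0\ 4)(1\ 3)(2\ 5)&01,\ 12,\ 02\\
7&(0\ 4)(1\ 2)(3\ 5\ 6)&02,\ 12,\ 13,\ 01,\ 03\\
8&(0\ 4)(1\ 2)(3\ 5)(6\ 7)&03,\ 12,\ 23,\ 01\\
9&(1\ 5)(2\ 7)(3\ 8)(0\ 4\ 6)&13,\ 12,\ 03,\ 04,\ 24,\ 02\\
10&(0\ 6)(1\ 3)(2\ 9)(4\ 8)(5\ 7)&03,\ 13,\ 02,\ 14,\ 24\\
11&(0\ 2)(3\ 8)(4\ 9)(6\ 10)(1\ 5\ 7)&02,\ 23,\ 14,\ 04,\ 15,\ 35,\ 13
\end{array}\]
Every listed type has two different digits, so $\Gamma$ contains neither a corner nor the center of the square. Two distinct points of $\Gamma_0$ have the same type only if they are $(x,y)$ and $(y,x)$ for a transposition $(x\ y)$ of $\sigma$. The images of $(x,y)$ under $R,R^2,R^3$ are $(\bar y,x)$, $(\bar x,\bar y)$ and $(y,\bar x)$. For one of these to be $(y,x)$, we would need $y=\bar y$, $y=\bar x$ or $x=\bar x$. The second is excluded because the digits of the type differ. The other two are excluded because, for odd $N$, the middle element $(N-1)/2$ lies in the $3$-cycle. Hence no nontrivial rotation takes a point of $\Gamma_0$ into $\Gamma_0$, and (F1) holds.

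By symmetry it is enough to check (F2) for $\Gamma_0$, and only pairs of points congruent modulo $2$ have integral midpoints. The second table lists the midpoints of all such pairs.
\[\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|l}
N&\text{integral midpoints}&\text{their types}\\ \hline
6&(2,2)&22\\
7&(2,2),(3,4),(4,2)&22,\ 23\\
8&(2,2),(4,4)&22,\ 33\\
9&(2,5),(3,2),(3,3),(5,3),(5,5)&23,\ 33\\
10&(2,2),(2,7),(3,3),(3,5),(4,4),&22,\ 33,\ 34,\ 44\\
&(4,5),(5,3),(5,4),(6,6),(7,2)&\\
11&(1,1),(3,6),(4,3),(4,5),(5,4),&11,\ 22,\ 34,\ 44,\ 45\\
&(6,3),(6,4),(6,6),(8,8)&
\end{array}\]
For each $N$, none of these types occurs in the first table. This proves (F2).

Finally, $r_0(y)=\sigma^{-1}(y)$ and $r_1(y)=N-1-\sigma(y)$. For $N\neq 7$, every cycle of $\sigma$ is a transposition or has all its entries of the same parity. So $\sigma^{-1}(y)\equiv\sigma(y)\pmod 2$, and therefore $r_0(y)-r_1(y)\equiv N-1\pmod 2$. Applying $R^2$ gives the same congruence for $r_2(y)-r_3(y)$.
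\end{proof}

To obtain larger frames we separate the even and odd rows. This is the classical device for ordering an interval without monotone progressions \cite{DEGS}.
\begin{lemma}\label{large}
There is a balanced frame of each size $N\ge 8$.
\end{lemma}
\begin{proof}
By Lemma \ref{small} and induction, we may suppose that $N\ge 12$ and that there are frames $(\Gamma_i')$ and $(\Gamma_i'')$, not necessarily balanced, of sizes $N'=\lceil N/2\rceil$ and $\lfloor N/2\rfloor$. Define
\[\Gamma_i=\{(2x,y):(x,y)\in\Gamma_i'\}\cup\{(2x+1,N'+y):(x,y)\in\Gamma_i''\}.\]
These are disjoint graphs of permutations of $[N]$. A corner of $[N]^2$ in $\Gamma$ would come from a corner of one of the smaller squares, so (F1) holds. Note that a point $(x,y)\in\Gamma$ has $x$ even if and only if $y<N'$. In particular, all four numbers $r_i(y)$ have the same parity, which gives balance.

Suppose that two distinct points of $\Gamma_i$ have their midpoint in $\Gamma$. Their first coordinates have the same parity, so their second coordinates are both less than $N'$ or both at least $N'$. The second coordinate of the midpoint lies in the same range. Hence all three points come from the same smaller frame, and this contradicts (F2) for that frame.
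\end{proof}

Balance is what allows the color of a point to record the parities of both of its coordinates.
\begin{lemma}\label{coloring}
For any balanced frame there are maps $u_0,v_0:\Gamma\to(\Z/2\Z)^2$ such that $u_0$ takes each value once in every row, $v_0$ takes each value once in every column, and any two points with the same value of $(u_0,v_0)$ lie in the same $\Gamma_i$ and are congruent modulo $2$.
\end{lemma}
\begin{proof}
Choose $\varepsilon_0,\dots,\varepsilon_3\in\Z/2\Z$ so that for every $y$,
\[r_0(y)+\varepsilon_0\equiv r_1(y)+\varepsilon_1,\qquad r_2(y)+\varepsilon_2\equiv r_3(y)+\varepsilon_3\pmod 2.\]
For $(x,y)\in\Gamma_i$, write $i=i_1+2i_2$ with $i_1,i_2\in\{0,1\}$, and set
\[u_0(x,y)=(i_1,i_2),\qquad v_0(x,y)=(i_1+x+\varepsilon_i,\ i_2+y).\]
The claim about rows is immediate. In a fixed column, the second coordinate of $v_0$ separates $i\in\{0,1\}$ from $i\in\{2,3\}$. Within each of these pairs $x+\varepsilon_i$ is constant modulo $2$, so the first coordinate separates the two points. Lastly, $u_0$ determines $i$, and $v_0$ then determines $x$ and $y$ modulo $2$.
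\end{proof}

We now place frames in an $M\times M$ array of blocks. Hegarty and Martinsson \cite{HM} also divide $\Z/n\Z$ into nearly equal intervals. Here the blocks must be squares even when $M$ does not divide $n$, so we use $M$ slightly different divisions and allow blocks to overlap at their corners.
\begin{lemma}\label{blocks}
If $M\ge 1$ and $n>8M$ is odd, then $\Z/n\Z$ has a $4M$-scheme.
\end{lemma}
\begin{proof}
Let $f(s)=\lfloor sn/M\rfloor$. For $i,j\in[M]$, define
\[I_{ij}=\{x\in\Z: f(i+j)-f(j)\le x<f(i+j+1)-f(j)\},\qquad B_{ij}=I_{ij}\times I_{ji}.\]
Since $f(j+M)=f(j)+n$, the intervals $I_{0j},\dots,I_{M-1,j}$ partition $[n]$ for each fixed $j$. The block $B_{ij}$ is a square with $f(i+j+1)-f(i+j)\ge 8$ points on each side. Let $T_{ij}\subset B_{ij}$ be a translate of a balanced frame of this size, with maps $u_0,v_0$ as in Lemma \ref{coloring}. Let $T$ be the union of the sets $T_{ij}$.

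We claim that a point lying in two different blocks is a corner of both. The integer $f(i+j)-f(j)$ is always $\lfloor in/M\rfloor$ or $\lceil in/M\rceil$. So for $i<i'$ and any $j,j'$ we have
\[\max I_{ij}\le\Bigl\lceil\frac{(i+1)n}{M}\Bigr\rceil-1\le\Bigl\lfloor\frac{i'n}{M}\Bigr\rfloor\le\min I_{i'j'}.\]
Thus two intervals with different first indices can share only a common endpoint. Now suppose that $(x,y)\in B_{ij}\cap B_{i'j'}$ with $(i,j)\neq(i',j')$. The partition property rules out both $j=j'$ and $i=i'$. Therefore $x$ is an endpoint of both $I_{ij}$ and $I_{i'j'}$, while $y$ is an endpoint of both $I_{ji}$ and $I_{j'i'}$. This proves the claim. Since frames avoid corners, the sets $T_{ij}$ are pairwise disjoint and
\begin{equation}\label{own}
T\cap B_{ij}=T_{ij}.
\end{equation}

Take $L=[M]\times(\Z/2\Z)^2$, and on $T_{ij}$ put
\[u=(j,u_0),\qquad v=(i,v_0).\]
Given a row $x$ and an index $j$, there is exactly one $i$ with $x\in I_{ij}$, and $T_{ij}$ supplies each of the four labels $(j,\cdot)$ once in that row. This proves (S1). Likewise, given a column $y$ and an index $i$, there is exactly one $j$ with $y\in I_{ji}$, and (S2) follows.

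Two distinct points of the same color lie in the same $T_{ij}$. By Lemma \ref{coloring}, they belong to the same one of its four graphs and are congruent modulo $2$. Their midpoint in $(\Z/n\Z)^2$ is therefore their midpoint in the plane, which lies in $B_{ij}$. It is not in $T_{ij}$ by (F2), so it is not in $T$ by \eqref{own}. This proves (S3).
\end{proof}
Taking $M=2^{k-2}$ and applying Lemma \ref{scheme}, we find that the groups in (III) are good. By Theorem \ref{reduction}, the proof of Theorem \ref{main} is complete.

\section{Application to Arbitrary Abelian Groups and Longer Progressions}
The finite and infinite cases can now be stated as a single criterion, and the same criterion governs longer progressions. For $\ell\ge 3$, an $\ell$-term AP is a sequence $(a,a+r,\dots,a+(\ell-1)r)$ with $r\neq 0$. A permutation destroys it if its image is not an $\ell$-term AP. Longer progressions in cyclic groups were already studied in \cite{Heg}.
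\begin{cor}
Let $G$ be any abelian group and let $\ell\ge 3$. Then $G$ has a permutation destroying all $\ell$-term APs if and only if $|G[2]|\le|2G|$, with the following exceptions, for which there is no such permutation: $\Z/3\Z$ for every $\ell$, and $\Z/5\Z$ and $\Z/7\Z$ for $\ell=3$.
\end{cor}
\begin{proof}
For infinite $G$ we have $|G|=\max(|G[2]|,|2G|)$, so the condition of Theorem \ref{infinite} is equivalent to $|G[2]|\le|2G|$. Together with Theorem \ref{main}, this settles $\ell=3$.

Let $\ell\ge 4$. The proof of Lemma \ref{necessary} applies to the progression $(a,b,a,b,\dots)$, so the inequality is still necessary. An AP-destroying permutation destroys all $\ell$-term APs, so only the three small groups remain. Every permutation of $\Z/3\Z$ is affine and preserves all progressions.

For $p\in\{5,7\}$, let $\pi(0)=0$ and $\pi(x)=1/x$ for $x\neq 0$. Preserving an AP $(a-r,a,a+r)$ with no zero term would force $2r^2=0$. Preserving $(0,r,2r)$ or its reverse would force $3=0$. So every preserved three-term AP has middle term $0$. An $\ell$-term AP contains two consecutive three-term APs with different middle terms, and is therefore destroyed.
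\end{proof}

\section{Conclusion}
Theorem \ref{main} answers the question of Sawhney and Stoner. Together with Theorem \ref{infinite}, it completes the classification that Hegarty asked for: apart from three small cyclic groups, the pigeonhole argument of Lemma \ref{necessary} is the only obstruction. In particular, every abelian group of order $n$ is good if and only if $n\notin\{3,5,7\}$ and the largest odd divisor of $n$ is at least $\sqrt n$.

Computer calculations enter the classification only through Theorem \ref{known}. Lemmas \ref{scheme}, \ref{hyperbola} and \ref{parameters} remove them from the case $\Z/2p\Z$ with $p\ge 11$ prime. For the groups of odd order we still rely on them, which leaves the following question, in the spirit of a remark of Hegarty and Martinsson \cite{HM}.
\begin{prob}
Can Theorem \ref{known} be proved without computer search?
\end{prob}

\end{document}
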